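\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\Bi}{\mathrm{Bi}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\begin{document}
\title{Exact stability threshold of a step train during crystal growth from solution flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is proved that, at quasi-static volume diffusion, an equidistant step train moving against a solution flow is linearly stable if and only if its velocity does not exceed an explicit critical value. The criterion holds at any ratio of the step spacing to the diffusion length and for any kinetic coefficient. It covers perturbations of every lateral wavelength and every phase shift between the steps. Stability is always lost through a long-wave in-phase meander. Contrary to the conclusion of the continuum theory, overlap of the diffusion fields never removes this instability, and a stronger flow destabilizes a dense train. A train moving with the flow is unstable to bunching at every spacing and every nonzero phase shift. The meander is shown to persist at nonstationary diffusion.
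\end{abstract}

\section{Introduction}

Bunched and meandering steps are a source of inclusions in crystals grown from solution. Both defects respond to the solution flow, so one would like to know exactly when a flow keeps the steps straight and equidistant.

For growth by surface diffusion, the lateral instability was found by Bales and Zangwill \cite{BZ}. Trains with an arbitrary phase shift between the steps were studied later, and in the standard models the in-phase mode is the most dangerous one \cite{Pim,Gil}. The step motion can itself supply the asymmetry needed for meandering \cite{Liu}. In these models the dispersion relation is an elementary function. At volume diffusion the steps act as line sinks \cite{Ch61}, and a flow couples each of them to all the others through slowly decaying wakes.

Chernov, Coriell, Murray and McFadden treated a vicinal face in a flow as a continuous sink \cite{Ch92,Cor}. They showed that a flow along the step motion causes bunching, while the opposite flow stabilizes the face. The nonlinear stage was simulated in Ref.~\cite{Bre}. Discrete steps in a flow have been studied by numerical transport models \cite{Dai} and by simulations of the step motion \cite{Sato1,Sato2}.

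The closest work is that of Potapenko \cite{Pot}, whose model is used below. He discovered that an isolated step moving against the flow can meander, and evaluated the threshold numerically; for experiments see Ref.~\cite{Rob}. He considered trains in two limits of the ratio of the spacing $d$ to the diffusion length $\Lambda$. At $d\gg\Lambda$, a nearest-neighbour approximation gave bunching for parallel motion. At $d\ll\Lambda$, a numerical study of the continuum model indicated that the lateral instability is suppressed completely. The border between the regimes was left as $\Lambda=Ad$ with an undetermined $A\sim1$. We know of no stability criterion for a discrete train at general $d/\Lambda$.

The present paper derives a necessary and sufficient criterion. The main difficulty is to exclude the oscillatory modes in which meandering and bunching are mixed. This is done with a convexity property of the Airy functions.

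\section{Green's function and its convexity}

Let the solution occupy $y>0$, and let the steps $z=z_n(x,t)$ of height $h$ advance with mean velocity $V>0$. The solution velocity is $v_z=-By$ for the opposite motion and $v_z=By$ for the parallel motion. Lengths are measured in units of $\Lambda=(D/B)^{1/2}$, where $D$ is the diffusivity, unless dimensional units are announced. For the opposite motion the quasi-static model of Ref.~\cite{Pot} is, to first order in the step slope,
\begin{equation}
\begin{gathered}
\nabla^2c+y\,\partial_zc=0,\qquad
-\partial_yc|_{y=0}=U^{-1}\sum_n\dot z_n\,\delta(z-z_n),\\
\dot z_n=\beta\,(\sigma_b-c_n+\lambda\,\partial_x^2z_n).
\end{gathered}
\label{model}
\end{equation}
Here $c$ is the deficit of supersaturation relative to the bulk value $\sigma_b$, and $c_n$ is its value at the $n$th step. Further, $\beta$ is the kinetic coefficient, $\lambda>0$ is the capillary length, and $U=DC_e/(\rho h)$, with $C_e$ the saturation concentration and $\rho$ the crystal density.

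Consider a harmonic $e^{ikz+iqx}$ and put $p=q^2$. Then $c''=(k^2+p-iky)c$, and the decaying solution is $\Ai[\zeta+(-ik)^{1/3}y]$ with $\zeta=(k^2+p)(-ik)^{-2/3}$. The surface response $G=-c(0)/c'(0)$ is
\begin{equation}
G(k,p)=(-ik)^{-1/3}\Phi(\zeta),\qquad \Phi=-\Ai/\Ai',\qquad \Phi'=\zeta\Phi^2-1 .
\label{G}
\end{equation}
Reversing either $k$ or the flow conjugates $G$. The standard Airy expansions \cite{DLMF} give, for large $\zeta$ with $|\arg\zeta|\le\pi/3$,
\begin{equation}
\Phi'(\zeta)=-\tfrac12\zeta^{-3/2}+\tfrac12\zeta^{-3}+O(\zeta^{-9/2}).
\label{as}
\end{equation}

For $s\ge0$ define real functions by $a(s)+ib(s)=e^{i\pi/6}\Phi(se^{i\pi/3})$. The asymmetry produced by the flow is described by
\begin{equation}
\gamma(k,p)\equiv\im G=k^{-1/3}\,b\big(k^{4/3}+pk^{-2/3}\big),\qquad k>0 .
\label{gamma}
\end{equation}
Equation (\ref{G}) gives
\begin{equation}
a'=-2sab,\qquad b'=s(a^2-b^2)-1,
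\label{ric}
\end{equation}
with $b(0)\equiv b_0=\Phi(0)/2=0.68586\ldots$ and $a(0)=\sqrt3\,b_0$. We use the Wronskian $\Ai\,\Bi'-\Ai'\Bi=1/\pi$ and two further identities \cite{DLMF}:
\begin{gather*}
2e^{i\pi/3}\Ai(se^{i\pi/3})=\Ai(-s)+i\Bi(-s),\\
\Ai^2(-s)+\Bi^2(-s)=\pi^{-3/2}\int_0^\infty\tau^{-1/2}e^{-s\tau-\tau^3/12}d\tau .
\end{gather*}
With the Airy functions taken at $-s$, they yield $1/a=\pi(\Ai'^2+\Bi'^2)$ and
\begin{equation}
b=\frac{\Ai\,\Ai'+\Bi\,\Bi'}{\Ai'^2+\Bi'^2}
=\frac{a}{2\sqrt\pi}\int_0^\infty\tau^{1/2}e^{-s\tau-\tau^3/12}d\tau .
\label{b}
\end{equation}
Thus $a$ and $b$ are positive.

Let $\mu_j(s)$ be the mean of $\tau^j$ with the normalized weight appearing in (\ref{b}). Then $\mu_j'=\mu_j\mu_1-\mu_{j+1}$ and
\begin{equation}
L\equiv-b'/b=\mu_1+2sb>0,\qquad L'=\mu_1^2-\mu_2+2b-2sbL .
\label{L}
\end{equation}
Integration by parts gives
\begin{equation}
s\mu_1+\mu_3/4=3/2,\qquad s\mu_2+\mu_4/4=5\mu_1/2 .
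\label{mom}
\end{equation}
By (\ref{ric}), $b'(0)=-1$ and $b''(0)=2b_0^2$. Hence $\mu_1(0)=1/b_0$, $\mu_2(0)=4b_0$ and $\mu_3(0)=6$. The Cauchy--Schwarz inequality shows that $\mu_{j+1}/\mu_j$ increases with $j$, and therefore decreases with $s$. Substituting $\mu_4\ge\mu_3\mu_2/\mu_1$ in (\ref{mom}), we get $\mu_2\le5\mu_1^2/3$. This means $(1/\mu_1)'\le2/3$, so
\begin{equation}
\mu_1\ge(b_0+2s/3)^{-1}.
\label{mu1}
\end{equation}

The key property is that \emph{$\sqrt b$ is strictly convex}. Indeed, (\ref{L}) and $\mu_2>\mu_1^2$ give
\begin{equation}
2(\sqrt b)''/\sqrt b=L^2/2-L'>\mu_2/2-2b\,(1-2s\mu_1).
\label{conv}
\end{equation}
At $s\ge3b_0/4$, (\ref{mu1}) gives $2s\mu_1\ge1$, and the right side is positive. At $s\le3b_0/4$ we use
\[
[\ln(\mu_2/b)]'=\mu_1+L-\mu_3/\mu_2\ge2\mu_1-3/(2b_0).
\]
By (\ref{mu1}) and Jensen's inequality, the mean of $2\mu_1$ over $[0,s]$ is at least $2/(b_0+s/3)\ge8/(5b_0)$, which exceeds $3/(2b_0)$. So $\mu_2/b$ is not below its initial value $4$, and the right side of (\ref{conv}) is nonnegative. This proves the property. In particular, $b$ is strictly convex and $|b'|$ decreases.

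We shall also need the estimates
\begin{equation}
b_0\Big(1-\frac{s}{2b_0}\Big)_+^2\le b(s)\le b_0\Big(1+\frac{2s}{3b_0}\Big)^{-3/2},
\qquad b<\frac1{4s^2},\qquad |b'|<\frac1{2s^3}.
\label{est}
\end{equation}
The lower bound comes from the tangent to $\sqrt b$ at zero, and the next bound from (\ref{L}) and (\ref{mu1}). Comparing (\ref{ric}) with (\ref{L}) gives $s(a^2+b^2)=1-b\mu_1<1$. Using $a<s^{-1/2}$ and dropping $\tau^3$ in (\ref{b}), we obtain $b<1/(4s^2)$. Finally, $sL=s\mu_1+2s^2b<2$ by (\ref{mom}).

Let $g(z,p)=(2\pi)^{-1}\int Ge^{ikz}dk$, and let $g_e$ and $g_o$ be its even and odd parts in $z$. The even part is a positive mixture of exponentials,
\begin{equation}
g_e(z,p)=\int_{\tau>0}e^{-\tau|z|}\,d\varrho_p(\tau),\qquad \varrho_p\ge0 .
\label{cm}
\end{equation}
Representations of this kind belong to the theory of Rogers functions \cite{Kw}; here is a short argument in that spirit. The Airy solution decays for all complex $k$ with $\re k>0$. Multiplying its equation by $\bar c/k$ and integrating, we find
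\[
\re\frac{-\bar c(0)c'(0)}{k}=\re\frac1k\int_0^\infty(|c'|^2+p|c|^2)\,dy+\re k\int_0^\infty|c|^2dy>0 .
\]
So $\re(kG)$ is a positive harmonic function in this half-plane. At real $k$, its Poisson representation reads $\re G=\mathrm{const}+\int_{\tau\ge0}(k^2+\tau^2)^{-1}d\tilde\varrho(\tau)$ with $\tilde\varrho\ge0$. The constant vanishes because $G\to0$ at infinity. There is no mass at $\tau=0$ because $G$ is locally integrable. Fourier inversion gives (\ref{cm}).

\section{Dispersion relation of the step train}

Put $z_n=nd+Vt+\epsilon\,e^{\nu t+iqx+in\theta}$. By symmetry we may take $0\le\theta\le\pi$. The rigid shift $\theta=q=0$ is excluded. We regard $V$ as given: the mean depletion, which depends on the size of the face, enters only the relation between $V$ and $\sigma_b$.

The perturbation changes the strength of each sink, displaces it, and moves each step through the unperturbed field. Linearization of (\ref{model}) therefore gives
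\begin{equation}
\nu\Big[\frac U\beta+\sum_ne^{in\theta}g(-nd,p)\Big]
=-U\lambda p+V\sum_n\big[e^{in\theta}g'(-nd,p)-g'(-nd,0)\big],
\label{disp0}
\end{equation}
where the prime denotes $\partial_z$ and the terms $\pm n$ are summed together.

The terms $n=0$ are treated as in Ref.~\cite{Pot}. On the right, the difference has the finite limit $g_o'(0,p)-g_o'(0,0)$. On the left, the logarithmic self-field is taken at distance $h$ from the sink, and we use the value $g_e(h,p)$. We assume $h\le d/3$, which the line-sink picture requires in any case. The only property of this cutoff used below is that $U/\beta$ plus the self-field exceeds $g_e(d/3,p)$.

Put $K_m=2\pi m/d$ and $\kappa=\theta/d\le K_1/2$. The functions $\gamma$ and $k\gamma$ are integrable and have bounded variation, apart from the singularity of $\gamma(k,0)$ at $k=0$, which is never sampled. So Poisson summation applies to $g_o$ and $g_o'$, and (\ref{disp0}) becomes
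\begin{equation}
\nu\,(M_1\pm iM_2)=-U\lambda p\mp VX+iVY .
\label{disp}
\end{equation}
The upper sign refers to the opposite motion, the lower to the parallel one, and
\begin{align*}
M_1&=\frac U\beta+g_e(h,p)+2\sum_{n\ge1}g_e(nd,p)\cos n\theta,\\
M_2&=\frac1d\sum_{m\in\mathbb Z}\gamma(K_m+\kappa,p),\qquad
Y=-2\sum_{n\ge1}g_e'(nd,p)\sin n\theta,\\
X&=\frac1d\sum_{m\in\mathbb Z}(K_m+\kappa)\gamma(K_m+\kappa,p)-\frac2d\sum_{m\ge1}K_m\gamma(K_m,0).
\end{align*}

Let us show that
\begin{equation}
0\le Y<\kappa M_1\qquad(0<\theta\le\pi).
\label{Y}
\end{equation}
Insert (\ref{cm}), put $u=\tau d$, and sum the geometric series. Their partial sums are bounded by $e^{-u}/\sin(\theta/2)$, so this may be done under the integral:
\[
Y=\int\frac{\tau\sin\theta\;d\varrho_p}{\cosh u-\cos\theta},\qquad
M_1-\frac Y\kappa=\frac U\beta+\int\Big[e^{-uh/d}-1+\frac{\sinh u-u\,\theta^{-1}\sin\theta}{\cosh u-\cos\theta}\Big]d\varrho_p .
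\]
Clearly $Y\ge0$. Next we use
\[
\sinh u-u\ge(1-e^{-u/3})(\cosh u-1),\qquad
u\Big(1-\frac{\sin\theta}{\theta}\Big)\ge(1-e^{-u/3})(1-\cos\theta).
\]
In the first inequality, the difference of the two sides vanishes at $u=0$ together with its derivative. Its second derivative is $(2v^6-v^3-9v+8)/(9v^4)\ge0$, where $v=e^{u/3}\ge1$. The second inequality follows from the classical bound $3\sin\theta\le\theta(2+\cos\theta)$ and from $u/3\ge1-e^{-u/3}$. Adding the two shows that the square bracket is nonnegative at $h\le d/3$. This proves (\ref{Y}).

Consequently $M_1>0$ and $Y=(1-\eta)\kappa M_1$ for some $\eta\in[0,1]$. Both statements are obvious at $\theta=0$. Solving (\ref{disp}), we obtain
\begin{gather}
\re\nu=\frac{M_1}{M_1^2+M_2^2}\,\big(-U\lambda p\mp VJ_\eta\big),
\label{rate}\\
J_\eta=\frac1d\sum_{m\in\mathbb Z}(K_m+\eta\kappa)\gamma(K_m+\kappa,p)-\frac2d\sum_{m\ge1}K_m\gamma(K_m,0).
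\label{J}
\end{gather}
The kinetic coefficient and the cutoff can affect the sign of $\re\nu$ only through $\eta$.

\section{Lateral instability of steps in phase}

At $\theta=0$ the rate is real, $\nu=[\pm VI(p)-U\lambda p]/M_1$, where
\[
I(p)=\frac2d\sum_{m\ge1}K_m^{2/3}\Big[b\big(K_m^{4/3}\big)-b\big(K_m^{4/3}+pK_m^{-2/3}\big)\Big].
\]
By Section 2, $I$ is increasing, strictly concave and bounded. Its initial slope is
\begin{equation}
\Psi(d)=\frac2d\sum_{m\ge1}\Big|b'\big((2\pi m/d)^{4/3}\big)\Big|>0 .
\label{Psi}
\end{equation}
For the parallel motion all in-phase modes decay. For the opposite motion they decay if $V\Psi\le U\lambda$. If $V\Psi>U\lambda$, they grow in a single band $0<q<q_{cr}$.

Only the harmonics $m\ne0$ contribute to (\ref{Psi}). A continuum description retains only $m=0$, which explains why it misses this instability.

The series (\ref{Psi}) is a Riemann sum of a decreasing function that equals $1$ at the origin. This and (\ref{est}) give
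\begin{equation}
\Psi_\infty-\frac2d\le\Psi(d)<\Psi_\infty,\qquad
\Psi(d)<\frac1d\sum_{m\ge1}K_m^{-4}=\frac{d^3}{1440},
\label{bounds}
\end{equation}
where
\[
\Psi_\infty=\frac1\pi\int_0^\infty|b'(k^{4/3})|\,dk=\frac3{16\pi}\int_0^\infty\frac{b_0-b(s)}{s^{5/4}}\,ds .
\]
By (\ref{as}), $2s^3|b'|\to1$ at large $s$. Hence $\Psi\sim d^3/1440$ as $d\to0$. Inserting the two-sided bound (\ref{est}) in the last integral, we find
\begin{equation}
0.206<\frac3{4\pi}\Big(\frac{3b_0}2\Big)^{3/4}\frac{\Gamma(\frac34)\Gamma(\frac74)}{\Gamma(\frac52)}
\le\Psi_\infty\le\frac{4(2b_0)^{3/4}}{7\pi}<0.2306 .
\label{iso}
\end{equation}
Thus the limit $d\to\infty$ recovers the isolated-step condition of Ref.~\cite{Pot}. The numerical coefficient $0.19$ given there for $\Psi_\infty$ is somewhat too low.

\section{Stability at arbitrary phase shift}

We now prove that
\begin{equation}
J_\eta+\Psi p>0\qquad\text{for }0<\theta\le\pi,\quad p\ge0,\quad 0\le\eta\le1 .
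\label{main}
\end{equation}
The function $\gamma(k,p)$ is not jointly convex, so Jensen's inequality cannot be applied to (\ref{J}) directly. We first derive a substitute.

Let $\langle\cdot\rangle$ be a weighted mean over finitely many positive numbers $\xi$, with $\langle\xi\rangle=1$. Put $\alpha=\langle\xi^{-1/3}\rangle\ge1$ and $\chi=\langle\xi^{-1}\rangle\ge1$. Suppose that
\begin{equation}
\alpha(2\chi-1)>\chi^2,\quad\text{or equivalently}\quad \alpha-1>\frac{(\chi-1)^2}{2\chi-1}.
\label{cond}
\end{equation}
Then, for all $K>0$ and $p\ge0$,
\begin{equation}
\langle\gamma(K\xi,p)\rangle>\ell(K,p)\equiv\gamma(K,0)+p\,\partial_p\gamma(K,0).
\label{jen}
\end{equation}
To see this, put $s_*=K^{4/3}$ and $\delta=pK^{-2/3}$, and mark values at $s_*$ by a star. For $\omega\ge0$ we have $b\ge2\omega\sqrt{b_*b}-\omega^2b_*$. Replacing the convex function $\sqrt b$ by its tangent gives
\[
b(s)\ge(2\omega-\omega^2)b_*+\omega b_*'\,(s-s_*).
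\]
Take $s=s_*\xi^{4/3}+\delta\xi^{-2/3}$ and $\omega=1/\chi$, multiply by $\xi^{-1/3}$ and average:
\[
K^{1/3}\langle\gamma(K\xi,p)\rangle\ge\frac{\alpha(2\chi-1)}{\chi^2}\,b_*+b_*'\delta+\frac{\alpha-1}{\chi}\,s_*|b_*'|>b_*+b_*'\delta .
\]
The last expression is $K^{1/3}\ell(K,p)$, which proves (\ref{jen}).

By (\ref{J}) and (\ref{Psi}), inequality (\ref{main}) is the same as
\begin{equation}
\sum_{m\in\mathbb Z}(K_m+\eta\kappa)\gamma(K_m+\kappa,p)>\sum_{m\ge1}2K_m\,\ell(K_m,p).
\label{goal}
\end{equation}
This is linear in $\eta$, so it suffices to treat $\eta=0$ and $\eta=1$. We omit the argument $p$ below.

\emph{The case $\eta=0$.} Since $\gamma$ is odd, the left side of (\ref{goal}) equals $\sum_{m\ge1}2K_m\langle\gamma(K_m\xi)\rangle$. Here $\xi=1\pm r$ with equal weights, and $r=\kappa/K_m\le1/2$. Then $\chi=1/(1-r^2)$, and (\ref{cond}) reads $(1-r^4)\alpha>1$.

In the binomial series $\alpha=\sum_{j\ge0}\alpha_jr^{2j}$ the coefficients are positive and decreasing. Therefore
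\[
\frac{(1-r^4)\alpha-1}{r^2}=\alpha_1+\sum_{j\ge2}(\alpha_j-\alpha_{j-2})r^{2j-2}
\]
decreases with $r$, and only $r=1/2$ has to be checked. There
\begin{equation}
2\alpha=2^{1/3}+(2/3)^{1/3}>1.2599+0.8735>32/15,
\label{half}
\end{equation}
as required. The two decimal lower bounds are verified by cubing.

\emph{The case $\eta=1$.} The left side of (\ref{goal}) now contains the term $\kappa\gamma(\kappa)$, which we distribute among all the harmonics. Put $\varepsilon=2\kappa^2/K_1\le\kappa$. By telescoping, the left side equals
\begin{multline*}
(\kappa-\varepsilon)\gamma(\kappa)+\sum_{m\ge1}\Big[\varepsilon\,\gamma(K_{m-1}+\kappa)+(K_m-\kappa)\gamma(K_m-\kappa)\\
+(K_m+\kappa-\varepsilon)\gamma(K_m+\kappa)\Big].
\end{multline*}
The first term is nonnegative. In the $m$th bracket the weights are positive and add up to $2K_m$. The weighted sum of the three arguments is
\[
(K_m-\kappa)^2+(K_m+\kappa)^2-\varepsilon K_1=2K_m^2 .
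\]
So the bracket is $2K_m\langle\gamma(K_m\xi)\rangle$ for a mean with $\langle\xi\rangle=1$ and
\[
\chi-1=\frac{\kappa^2}{(K_{m-1}+\kappa)(K_m+\kappa)} .
\]
It remains to verify (\ref{cond}).

At $m\ge2$ we have $\chi-1\le1/8$, and all three values of $\xi$ are at least $1/2$. The function $\xi^{-1/3}-\xi^{-1}/8$ is strictly convex for $\xi>27/64$. Hence $\alpha-1>(\chi-1)/8\ge(\chi-1)^2$, which implies (\ref{cond}).

At $m=1$ put $r=\kappa/K_1$. The values $\xi=r,\ 1-r,\ 1+r$ have the weights $r^2$, $(1-r)/2$, $(1+r)/2-r^2$, and $\chi-1=r/(1+r)$. After division by $r^2$, condition (\ref{cond}) becomes
\begin{equation}
\frac{(1+r)^{2/3}+(1-r)^{2/3}-2}{2r^2}+\Big[r^{-1/3}-(1+r)^{-1/3}-\frac1{(1+r)(1+3r)}\Big]>0 .
\label{m1}
\end{equation}
The first term is a series in $r^2$ with negative coefficients, so it decreases. For the bracket, note that at $r\le1/2$
\[
r^{-4/3}-(1+r)^{-4/3}\ge\frac{r^{-1/3}}{r(1+r)}>\frac5{4r(1+r)} .
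\]
The derivative of the bracket is therefore less than
\[
-\frac5{12r(1+r)}+\frac{4+6r}{(1+r)^2(1+3r)^2}=-\frac{5-13r+3r^2+45r^3}{12r(1+r)^2(1+3r)^2}.
\]
This is negative, since $\frac52+\frac52+45r^3\ge19r$ by the inequality of the arithmetic and geometric means. So (\ref{m1}) has to be checked only at $r=1/2$. There the mean reduces to $\xi=1/2,\ 3/2$ with equal weights, which is the case (\ref{half}). This completes the proof of (\ref{main}).

For the opposite motion, (\ref{rate}) and (\ref{main}) give
\begin{equation}
\re\nu<\frac{M_1}{M_1^2+M_2^2}\,(V\Psi-U\lambda)\,q^2 .
\label{final}
\end{equation}
By Section 4, the same holds at $\theta=0$, $q\ne0$. Thus every mode decays when $V\Psi\le U\lambda$, and straight steps ($q=0$) are stable to bunching at any velocity. For the parallel motion, (\ref{rate}) and (\ref{main}) give $\re\nu>0$ at $q=0$ for every $\theta\ne0$.

\section{Lateral instability at nonstationary diffusion}

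The meander of overlapping steps is not an artefact of quasi-statics. Restore the time derivative in the diffusion equation and pass to the frame of the train, for the opposite motion. Then $G(k,p)$ is replaced by $G(k,P-ikw)$, where $P=p+\nu\Lambda^2/D$ and $w$ is the P\'eclet number, equal to $V\Lambda/D$ in dimensional units. At $\theta=0$ and real $\nu\ge0$, Eq.~(\ref{disp0}) becomes
\begin{equation}
\nu M_1+U\lambda p-VI_w(P)=0,
\label{ns}
\end{equation}
\[
I_w(P)=\frac2d\sum_{m\ge1}K_m\,\im\big[G(K_m,-iK_mw)-G(K_m,P-iK_mw)\big].
\]
Here $M_1$ is continuous in $P>0$, and $M_1\ge U/\beta$ because the Green's function is positive. From (\ref{G}),
\begin{equation}
I_w'(P)=-\frac2d\sum_{m\ge1}\re\Phi'(\zeta_m),\qquad
\zeta_m=e^{i\pi/3}\,\frac{K_m^2+P-iK_mw}{K_m^{2/3}} .
\label{Iw}
\end{equation}
By (\ref{as}), the terms are $O(m^{-3})$ uniformly in $P\ge0$, and each tends to zero as $P\to\infty$. So $I_w'$ is continuous and $I_w(P)=o(P)$ at infinity.

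All $\zeta_m$ lie in the sector $|\arg\zeta|\le\pi/3$. There $\Phi'$ is analytic, because the zeros of $\Ai'$ are negative, and it vanishes at infinity. On both edges of the sector $\re\Phi'=b'<0$. By the maximum principle, $\re\Phi'<0$ throughout. Hence $\Psi_w\equiv I_w'(0)>0$ for all $d$ and all $w\ge0$.

Suppose that $V\Psi_w>U\lambda$ and $p$ is small. The left side of (\ref{ns}) is then negative at $\nu=0$ and positive at large $\nu$. So a growing in-phase mode exists.

For a dense train, (\ref{as}) gives $-\re\Phi'(\zeta_m)=\frac34wK_m^{-3}+\frac12K_m^{-4}+O(K_m^{-5})$ at $P=0$ and fixed $w$. In dimensional units, with $\zeta(3)=\sum m^{-3}$,
\begin{equation}
\Lambda\Psi_w=\frac{3\zeta(3)}{16\pi^3}\,\frac{Vd^2}{D}+\frac{Bd^3}{1440\,D}+O(d^4/\Lambda^3).
\label{dense}
\end{equation}
Thus the step motion strengthens the meander of a dense train. The first term is about $10V/(Bd)$ times the second. For such a train, the quasi-static model therefore requires $V\ll Bd/10$ in addition to $w\ll1$.

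\section{Results and conclusions}

We return to dimensional units. In the quasi-static model, at any $d/\Lambda$, any $\beta$ and any $h\le d/3$, \emph{all modes of a train moving against the flow decay, apart from the rigid shift, if and only if}
\begin{equation}
V\le V_c=\frac{U\lambda\,d}{2\Lambda^2}\left[\sum_{m\ge1}\Big|b'\big((2\pi m\Lambda/d)^{4/3}\big)\Big|\right]^{-1},
\label{Vc}
\end{equation}
where $b$ is given by (\ref{b}). The threshold does not depend on the kinetic coefficient. Above it, a long-wave in-phase meander grows. \emph{A train moving with the flow is unstable to bunching at every spacing, every velocity and every nonzero phase shift.}

The critical velocity is always finite and always exceeds that of an isolated step. Its limits are
\[
V_c\simeq\frac{U\lambda}{\Psi_\infty}\Big(\frac BD\Big)^{1/2}\quad(d\gg\Lambda),\qquad
V_c\simeq\frac{1440\,U\lambda D}{Bd^3}\quad(d\ll\Lambda).
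\]
So overlap of the diffusion fields weakens the lateral instability by a power law but does not remove it. A stronger flow stabilizes a sparse train and destabilizes a dense one.

A simple sufficient condition follows from (\ref{bounds}) and (\ref{iso}):
\[
\frac{V_c\,d}{U\lambda}>\Big(\frac{1440}{\Psi_\infty^2}\Big)^{1/3}>30 .
\]
Hence a train with $Vd\le30\,U\lambda$ is stable in an opposite flow of any intensity.

As an example, take the dislocation source of Ref.~\cite{Pot}. Its Burgers vector contains $m_0$ unit layers and it emits steps of $n_0$ layers. At the local supersaturation $\sigma$ one has $d\approx20n_0\lambda/(m_0\sigma)$, $V=\beta\sigma$ and $U=U_0/n_0$, where $U_0$ refers to a unit step. Meandering then requires $n_0^2/m_0>1.5\,U_0/\beta$. This replaces the estimate $0.26\,U_0/(A\beta)$ of that paper, which contained the unknown constant $A$.

These results concern linear stability in a steady flow perpendicular to the steps. At nonstationary diffusion, we have proved that $V\Lambda\Psi_w>U\lambda$ is sufficient for instability, with $\Psi_w>0$ at every spacing. We have not proved the converse in that case.

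\end{document}
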